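# The approximation order of smooth isogeometric splines on hexahedral multi-patch volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the approximation order of $C^s$ isogeometric splines of degree $p$ and inner regularity $r$ on generic trilinear multi-patch volumes of arbitrary topology, for $p\ge r+3s+1$. The order in $W^{m,q}$ is exactly $p+1-m-(s-1/q)$. In particular, $C^1$ spaces lose half an order in $L^2$ and $H^2$, however large the degree. For $s=1$ the condition $p\ge r+4$ is sharp. Raising the degree by $s$ in one layer of cells restores the optimal order. A larger fixed increase does so on every trilinear multi-patch volume, generic or not.

## 1. The problem and the results

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be the interior of a finite union of patches $K=F_K([0,1]^3)$. Each $F_K$ is trilinear and injective, with nonvanishing Jacobian on the closed cube. Two patches are disjoint or meet in one common vertex, edge or face. A common face is an *interface*.

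Divide $[0,1]^n$ into cubic *cells* of side $h=1/N$. Let $S_n^{d,\rho}$ be the tensor-product splines on this grid of degree $d$ and smoothness $C^\rho$ in each variable. For $1\le s\le r<p$ put
$$V_h=V_h(p,r,s)=\{\phi\in C^s(\Omega):\ \phi\circ F_K\in S_3^{p,r}\text{ for all }K\}.$$
The condition $\phi\in C^s(\Omega)$ means that the one-sided derivatives of order at most $s$ agree on every interface.

For $P\ge p$, let $V_h^P$ consist of those $\phi\in V_h(P,r,s)$ whose pullbacks have degree at most $p$ in each variable on every cell with no face on an interface. Thus $V_h^p=V_h$, and $\dim V_h^P-\dim V_h=O(h^{-2})$.

For $0\le m\le s+1$ and $1\le q\le\infty$ write
$$\operatorname{dist}_{m,q}(f,V)=\inf_{\phi\in V}\|f-\phi\|_{W^{m,q}(\Omega)}.$$
The optimal order, attained on a single patch, is $p+1-m$. Target functions are defined on $\mathbb R^3$, and $\|\cdot\|_k$ is the $C^k$ norm. All statements are for sufficiently small $h$. Constants may depend on the geometry and the degrees, but not on $h$.

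After applying symmetries of the cube, the two patches at an interface have the form
$$F^\pm(u,v,w)=F_0(v,w)+u\,a^\pm(v,w),$$
with $F_0$ and $a^\pm$ bilinear. The tangent $t_1=\partial_vF_0$ depends only on $w$, and $t_2=\partial_wF_0$ depends only on $v$. The *gluing data* are
$$\alpha^\pm=\det(a^\pm,t_1,t_2),\qquad \beta=\det(a^+,a^-,t_2),\qquad\gamma=\det(a^+,t_1,a^-).$$
By Cramer's rule,
$$\alpha^+a^--\alpha^-a^+=\beta t_1+\gamma t_2. \tag{1}$$

Call the interface **generic** if $\alpha^-$ and $\alpha^+$ are coprime and
$$\max_\pm\deg_v\alpha^\pm=\max_\pm\deg_w\alpha^\pm=2.$$
This is weaker than the standing Assumption 1 of [7]. It says that two resultants do not vanish identically. An example, for small $\epsilon\neq0$, is
$$F^-=(v,w,vw-u),\qquad F^+=(v+\epsilon uw,\ w+\epsilon uv,\ vw+u),$$
where $\alpha^-=-1$ and $\alpha^+=1-\epsilon(v^2+w^2)$. Hence all interfaces are generic for vertex positions outside a proper algebraic set.

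A generic interface is non-planar. Indeed, on a planar one the $\alpha^\pm$ are bilinear multiples of a common affine factor.

### 1.2 Previous results

Collin, Sangalli and Takacs [1] described planar $C^1$ isogeometric functions by their trace and one transversal derivative along each interface. They showed how the degrees of the gluing data decide whether these two functions are rich enough or *lock*. Optimal error estimates for their analysis-suitable planar geometries were proved by Hasanova, Takacs and Takacs [2], who mention volumes as a possible extension. Planar $C^s$ spaces were constructed in [3].

For trilinear volumes, dimensions and bases of $C^1$ spaces were studied by Birner, Jüttler and Mantzaflaris [4], by Birner and Kapl [5], and, for more than two patches, by Kapl and Vitrih [7]. Their convergence rates have been studied numerically. The two-patch experiments of [6] exhibit locking for $p=3$ and indicate optimal order for $p=4$; see also [7, §1]. Suboptimal rates on general volumes are remarked on in [8]. Degree elevation near interfaces is used computationally in [9] and, in the plane, in [10].

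To my knowledge, the approximation order on volumes had not been determined, even for $s=1$. Nor was it known whether some sufficiently high degree gives the optimal order.

### 1.3 New results

In $D^kf[a^i,b^{k-i}]$, exponents denote repeated arguments. On an interface define
$$Lf=D^{p+1}f(F_0)\,[t_1^{\,s},t_2^{\,p+1-s}].$$

**Theorem 1 (lower bound, every degree).** Suppose that $f\in C^{p+1}$ and that $Lf\not\equiv0$ on some generic interface. For $m\le\min(s+1,p+1-s)$ there is $c>0$ with
$$\operatorname{dist}_{m,q}(f,V_h)\ge c\,h^{p+1-s+1/q-m}.$$

The hypothesis holds for the $(p+1)$-st power of a generic linear function. It is local, so it also holds for suitable $f\in C_c^\infty(\Omega)$.

**Theorem 2 (upper bound, arbitrary topology).** Suppose that all interfaces are non-planar and that $P\ge\max(p,r+3s+1)$. Then
$$\operatorname{dist}_{m,q}(f,V_h^P)\le C\big(h^{p+1}+h^{P+1-s+1/q}\big)h^{-m}\|f\|_{P+1}.$$
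If no two interfaces share an edge, $P\ge\max(p,r+2s+1)$ suffices.

**Corollary.** Suppose that there is at least one interface, that all interfaces are generic, and that $p\ge r+3s+1$. Then the approximation order of $V_h$ in $W^{m,q}$ is exactly
$$p+1-m-(s-1/q).$$
The space $V_h^{p+s}$ has order $p+1-m$. For $q>1$, no $V_h^P$ with $P<p+s$ has order $p+1$ in $L^q$.

The last assertion follows by applying Theorem 1 to $V_h(P,r,s)\supset V_h^P$.

**Theorem 3 (optimal spaces on every volume).** For every trilinear multi-patch volume and every $s$, there is an integer $e\ge0$ with the following property. If $p_0=\max(p,r+3s+1)$, then
$$\operatorname{dist}_{m,\infty}(f,V_h^{p_0+e})\le Ch^{p+1-m}\|f\|_{p_0+1}.$$

For the last theorem, consider an interior edge lying in exactly three patches. Parametrize its three interfaces by $F_0^i(v,w)$, with the edge at $v=0$ and a common parameter $w$. Let $t$ be the edge vector and put $\tau_i(w)=\partial_vF_0^i$.

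We say that polynomials in $w$ of degree at most two have *no common projective zero* if they have no common complex root and at least one has degree two. Call the edge **generic** if:

- its three interfaces are generic;
- the polynomials $\det(\tau_i,\tau_j,t)$ have no common projective zero;
- $\det(\tau_1,\tau_2,\tau_3)\not\equiv0$.

The $\tau_i$ are arbitrary affine functions determined by six distinct vertices, so these conditions also exclude only a proper algebraic set.

**Theorem 4 (locking).** Let $s=1$ and $f\in C^{p+1}$.

(a) If $p\le r+2$ and $Lf\not\equiv0$ on a generic interface, then $\operatorname{dist}_{2,1}(f,V_h)\ge c>0$.

(b) If $p=r+3$ and $D^{p+1}f[\tau_1^2,t^{p-1}]\not\equiv0$ on a generic edge of valence three, then $\operatorname{dist}_{m,q}(f,V_h)\ge c\,h^{2+2/q-m}$.

For $C^1$ spaces on generic volumes, this gives the following orders.

| Case | $L^2$ | $H^2$ |
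|---|---|---|
| $p\ge r+4$, any topology | exactly $p+\frac12$ | exactly $p-\frac32$ |
| $p=r+3$, two patches | exactly $p+\frac12$ | exactly $p-\frac32$ |
| $p=r+3$, with an interior edge of valence three | at most $3$ | at most $1$ |
| $p\le r+2$ | not optimal | no convergence |

In particular, the optimal order suggested by the quartic experiments cannot persist asymptotically on a generic two-patch volume.

The proofs build on the idea of [1]: reduce approximation to the structure of traces and transversal derivatives. Bounding an approximation order by annihilating functionals goes back to de Boor and Höllig [11]. Extra smoothness at edges and vertices is classical for simplicial elements [13], and patchwise boundary corrections are used in [2].

## 2. Two spline lemmas

**Lemma 1.** Let $T\subset\mathbb R^n$ be a cube of side $h\le1$, let $g\in C^k(T)$, and let $\pi$ be a polynomial of bounded degree. For $0\le m\le j\le k$,
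$$\|g-\pi\|_{W^{j,\infty}(T)}\le Ch^{m-j-n/q}\|g-\pi\|_{W^{m,q}(T)}+Ch^{k-j}\|g\|_k .$$

*Proof.* Let $\pi_0$ be a Taylor polynomial of $g$ of degree $k-1$. Apply Taylor's estimate to $g-\pi_0$ and the inverse inequality for polynomials to $\pi_0-\pi$. ∎

For a facet $\Phi$ of $[0,1]^n$, let $\partial_\Phi$ be the derivative in the coordinate normal to it.

**Lemma 2 (approximation with boundary data).** Let $-1\le\rho<d$ and $0\le\sigma<k\le d+1$. Let $g\in C^k([0,1]^n)$ satisfy $h^k\|g\|_k\le\varepsilon$. Mark some facets. On each marked facet $\Phi$, suppose that $b_{\Phi,0},\dots,b_{\Phi,\sigma}\in S_{n-1}^{d,\rho}$ satisfy
$$|b_{\Phi,i}-\partial_\Phi^ig|\le\varepsilon h^{-i}.$$
For adjacent marked facets, suppose that
$$\partial_{\Phi'}^jb_{\Phi,i}=\partial_\Phi^ib_{\Phi',j}\quad\text{on }\Phi\cap\Phi',\qquad 0\le i,j\le\sigma. \tag{2}$$
Then there is $g_h\in S_n^{d,\rho}$ with $\partial_\Phi^ig_h=b_{\Phi,i}$ on all marked facets and, on each cell,
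$$|\partial^\mu(g-g_h)|\le C\varepsilon h^{-|\mu|},\qquad|\mu|\le k. \tag{3}$$
One can obtain $g_h$ by correcting any spline in $S_n^{d,\rho}$ that is uniformly within $C\varepsilon$ of $g$. If $\sigma<d-\rho$, the correction is supported in the cells with a facet on a marked facet.

*Proof.* A spline $g_h$ with $\|g-g_h\|_\infty\le Ch^k\|g\|_k$ exists by standard tensor-product approximation [12]. By Lemma 1, any spline within $C\varepsilon$ of $g$ satisfies (3).

The first $\sigma+1$ univariate B-splines vanish at $0$ to the exact orders $0,\dots,\sigma$. Their span therefore contains functions $H_i$ with $H_i^{(j)}(0)=\delta_{ij}$ for $i,j\le\sigma$. By scaling, $|H_i|\le Ch^i$. They are supported in $[0,(\sigma+1)h]$, and in $[0,h]$ if $\sigma<d-\rho$. Analogous functions exist at $1$.

Treat the marked facets in turn. At $\Phi$, with normal coordinate $\xi$, add to the current $g_h$ the spline
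$$\sum_{i=0}^\sigma H_i(\xi)\big(b_{\Phi,i}-\partial_\Phi^ig_h|_\Phi\big).$$
It is $O(\varepsilon)$ by (3), so (3) persists. It enforces the data on $\Phi$ and vanishes near the opposite facet.

If an adjacent facet $\Phi'$ was treated earlier, (2) shows that $\partial_{\Phi'}^j$ of each bracket vanishes on $\Phi\cap\Phi'$ for $j\le\sigma$. So the data on $\Phi'$ are preserved. ∎

## 3. The lower bound

We first show that smoothness across a generic interface forces the Cartesian derivatives there to be polynomials of reduced degree.

**Lemma 3.** Let $t\in\mathbb R^3$. Let $(b_k(w),c_k(w))$ be finitely many pairs of affine vector functions such that the polynomials $\delta_k=\det(b_k,c_k,t)$ have no common projective zero. Let $A(w)$ be a symmetric $n$-linear form, continuous in $w$ on an interval. Suppose that:

- $A[t,\cdot,\dots,\cdot]$ is a polynomial of degree at most $d$;
- every $A[b_k^i,c_k^{n-i}]$ is a polynomial of degree at most $d+n$.

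Then $A$ is a polynomial of degree at most $d$.

*Proof.* Evaluate $A$ on vectors from the triple $(b_k,c_k,t)$. The result is a polynomial of degree at most $d$ plus the number of arguments different from $t$.

By Cramer's rule, each $\delta_k^nA$ is a polynomial. So $A$ is rational, and each of its poles is a common root of the $\delta_k$. Thus $A$ is a polynomial.

Choose $k$ with $\deg\delta_k=2$. As $w\to\infty$, the triple $(b_k/w,c_k/w,t)$ converges to a basis. All components of $A$ in this triple are $O(w^d)$. Hence $\deg A\le d$. ∎

**Lemma 4.** Let $\phi\in V_h$ and $n\le s$. On each cell of a generic interface, $D^n\phi\circ F_0$ is a polynomial in $w$ of degree at most $p-n$.

*Proof.* For all but finitely many $v$, the polynomials $\alpha^\pm(v,\cdot)$ have no common projective zero. By continuity it suffices to consider such $v$.

The case $n=0$ is clear. Proceed by induction, with $A=D^n\phi\circ F_0$. First,
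$$A[t_2,\cdot,\dots,\cdot]=\partial_w(D^{n-1}\phi\circ F_0)$$
has degree at most $p-n$. Next, the chain rule gives
$$\partial_u^i\partial_v^{n-i}(\phi\circ F^\pm)|_{u=0}=A[(a^\pm)^i,t_1^{n-i}]+R.$$
Each term of $R$ is some $D^j\phi\circ F_0$, $j<n$, applied to $j$ vectors from $\{a^\pm,t_1,\partial_va^\pm\}$. These vectors are affine in $w$, so $R$ has degree at most $p$ in $w$. So does the left side.

Apply Lemma 3 with $t=t_2$, the two pairs $(a^\pm,t_1)$, and $d=p-n$. ∎

**Proof of Theorem 1.** Put $\kappa=p+1-s$. Since $\partial_vt_1=\partial_wt_2=0$, the operator $L$ has two expressions:
$$L\psi=\big(\partial_w^\kappa(D^s\psi\circ F_0)\big)[t_1^s]=\big(\partial_v^s(D^\kappa\psi\circ F_0)\big)[t_2^\kappa]. \tag{4}$$
In terms of $\hat\psi=\psi\circ F^+$, it has a unique expansion with smooth coefficients,
$$L\psi=\sum c_{ijk}(v,w)\,\partial_u^i\partial_v^j\partial_w^k\hat\psi(0,v,w).$$
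The first expression in (4) shows that only terms with $i+j\le s$ occur. The second shows that only terms with $i+k\le\kappa$ occur.

Let $\phi\in V_h$. Lemma 4 and the first expression give $L\phi=0$ on every cell of the interface. Choose $\chi\in C_c^\infty((0,1)^2)$ with $\int\chi\,Lf=1$, and put $\eta=(f-\phi)\circ F^+$.

For the terms that occur, and for $w$ not a knot, the function $v\mapsto\partial_u^i\partial_w^k\eta(0,v,w)$ is $C^s$. We may therefore integrate by parts in $v$:
$$1=\sum(-1)^j\iint\partial_v^j(\chi c_{ijk})\,\partial_u^i\partial_w^k\eta(0,v,w)\,dv\,dw
\le C\sum_Th^2\|\eta\|_{W^{\kappa,\infty}(T)}.$$
Here $T$ runs over the $h^{-2}$ cells adjacent to $u=0$, and the derivatives of $\eta$ are taken cellwise. Lemma 1 and Hölder's inequality give
$$1\le Ch^{m-\kappa-3/q}\,h^{2/q}\,\|f-\phi\|_{W^{m,q}(\Omega)}+Ch^s.$$
The constants do not depend on $\phi$, and the last term tends to zero. ∎

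**Remark.** For $s=1$ one can also use the pair $(a^+,a^-)$ in Lemma 3. Theorem 1 then holds whenever $\alpha^-,\alpha^+,\beta$ have no common projective zero for all but finitely many $v$. This includes some flat square interfaces, such as $F^-=(v+\epsilon uw,w,-u)$ and $F^+=(v,w,u+\epsilon uw)$.

## 4. The upper bound

We prove Theorem 2 by constructing data on edges, then on interfaces, and finally on patches. Normalize $\|f\|_{P+1}=1$, and assume first that $P\ge r+3s+1$.

Let $\mathcal P_d$ denote the polynomials of total degree at most $d$ on $\mathbb R^3$. Let $\mathcal Q_d$ denote the bivariate polynomials of degree at most $d$ in each variable.

### Step 1. Edge polynomials

Each patch edge is divided into $N$ equal cells $c$. We construct $\Pi_c\in\mathcal P_P$ with these properties:

- **(E1)** $|D^j(f-\Pi_c)|\le Ch^{P+1-j}$ on $c$, for $j\le P$.
- **(E2)** At the common point of consecutive cells, their polynomials have the same derivatives up to order $P-1$.
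- **(E3)** If $c$ contains a patch vertex, $\Pi_c$ is the Taylor polynomial of $f$ of degree $P$ at that vertex.

Choose affine coordinates $(t,\xi)\in\mathbb R\times\mathbb R^2$ in which the edge is $[0,1]\times\{0\}$. For $|\mu|\le P$, put $f_\mu(t)=\partial_\xi^\mu f(t,0)/\mu!$. Apply Lemma 2 to $f_\mu$ with
$$d=\sigma=P-|\mu|,\qquad\rho=d-1,\qquad k=d+1,\qquad\varepsilon=Ch^{d+1},$$
and with the exact derivatives as data at both endpoints. Call the result $f_{\mu,h}$, and set
$$\Pi_c=\sum_{|\mu|\le P}(f_{\mu,h}|_c)(t)\,\xi^\mu .$$
On $c$ we have $\partial_t^i\partial_\xi^\mu\Pi_c=\mu!\,f_{\mu,h}^{(i)}$. This gives (E1)–(E3).

### Step 2. Corrected transversal derivatives

Fix an interface. As it is non-planar, there are affine coordinates $(x,y,z)$ in which $F_0(v,w)=(v,w,vw)$. Put $\zeta=z-xy$. We use $(x,y,\zeta)$ as coordinates, so $\partial_x$ and $\partial_y$ are taken at fixed $\zeta$. The ordinary transversal derivatives of a function $\psi$ are
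$$\psi_j(x,y)=\frac1{j!}\,\partial_\zeta^j\psi\big|_{\zeta=0}.$$

These cannot be approximated independently in their natural degrees $P-j$ without raising the patch degree. We therefore replace them by suitable combinations. For $g\in\mathcal Q_\lambda$ define
$$E_\lambda g=\sum_{j=0}^\lambda c_{\lambda,j}\,\zeta^j(\partial_x\partial_y)^jg,\qquad c_{\lambda,j}=\frac{(\lambda-j)!}{\lambda!\,j!}.$$
Then $E_\lambda g=g$ on $\zeta=0$. The binomial theorem gives
$$E_\lambda\big((x+a)^\lambda(y+b)^\lambda\big)=\big(\zeta+(x+a)(y+b)\big)^\lambda=(z+bx+ay+ab)^\lambda.$$
The products $(x+a)^\lambda(y+b)^\lambda$ span $\mathcal Q_\lambda$. Hence
$$E_\lambda\mathcal Q_\lambda\subset\mathcal P_\lambda. \tag{5}$$
This is the classical harmonic extension from a quadric, written in affine coordinates.

Define $T_0\psi,\dots,T_s\psi$ by the triangular system
$$\psi_j=\sum_{l=0}^jc_{P-2l,\,j-l}\,(\partial_x\partial_y)^{j-l}\,T_l\psi,\qquad0\le j\le s. \tag{6}$$
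Thus $T_l$ is a differential operator of order at most $2l$, followed by restriction to $\zeta=0$. For example, $T_0\psi=\psi_0$ and $T_1\psi=\psi_1-\frac1P\partial_x\partial_y\psi_0$. The case $s=1$ is closely related to the two-patch basis of [5].

**Lemma 5.**

(i) If $g_l\in\mathcal Q_{P-2l}$ for $l\le s$, then $\Pi=\sum_{l\le s}\zeta^lE_{P-2l}g_l$ belongs to $\mathcal P_P$, and $T_l\Pi=g_l$.

(ii) If $\Pi\in\mathcal P_P$, then $T_l\Pi\in\mathcal Q_{P-2l}$, and $\Pi-\sum_{l\le s}\zeta^lE_{P-2l}T_l\Pi$ is divisible by $\zeta^{s+1}$.

(iii) For $F=F^\pm$ and $n\le s$, there are polynomials $\pi_{nlij}(v,w)$, independent of $\psi$, such that
$$\partial_u^n(\psi\circ F)|_{u=0}=\sum_{l=0}^n\ \sum_{i,j\le n-l}\pi_{nlij}\,\partial_x^i\partial_y^jT_l\psi. \tag{7}$$

*Proof.* (i) Use (5) and $\deg\zeta=2$. Then compare the coefficients of powers of $\zeta$ with (6).

(ii) The trace $g_0=\Pi|_{\zeta=0}$ lies in $\mathcal Q_P$. By (5), $\Pi-E_Pg_0$ lies in $\mathcal P_P$. It vanishes on $z=xy$, so it equals $\zeta\Pi'$ with $\Pi'\in\mathcal P_{P-2}$. Iterate, and identify the resulting traces with $T_l\Pi$ by (6).

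(iii) The coordinates $x,y,\zeta$ are polynomials in $u,v,w$. By the chain rule, the left side of (7) is a polynomial combination of the $\partial_x^i\partial_y^j\psi_k$ with $i+j+k\le n$. Substitute (6). ∎

### Step 3. Interface splines

For each $l\le s$, apply Lemma 2 on the square to $T_lf$, with
$$d=P-2l,\qquad\rho=r+s-l,\qquad\sigma=2s-l,\qquad k=d+1,\qquad\varepsilon=Ch^{P+1-2l}.$$
Mark all four sides. On a cell $c$ of a side $\Phi$, prescribe the data $\partial_\Phi^iT_l\Pi_c$ for $i\le\sigma$. The hypotheses hold for the following reasons.

- We have $\rho<d$, $\sigma\le d$ and $T_lf\in C^{d+1}$.
- The data have degree at most $d$, by Lemma 5(ii).
- Their first $\rho$ tangential derivatives involve derivatives of $\Pi_c$ of order at most $\rho+\sigma+2l=r+3s\le P-1$. So the data are $C^\rho$, by (E2).
- The error bounds follow from (E1).
- Compatibility at the corners follows from (E3).

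We obtain $g_l\in S_2^{P-2l,\,r+s-l}$ satisfying, on each cell,
$$|\partial^\mu(g_l-T_lf)|\le Ch^{P+1-2l-|\mu|},\qquad|\mu|\le P+1-2l. \tag{8}$$
For each cell $\omega$ of the interface, define
$$\Pi_\omega=\sum_{l\le s}\zeta^lE_{P-2l}(g_l|_\omega)\in\mathcal P_P.$$

Suppose that one side of $\omega$ is an edge cell $c$. By the symmetry between $x$ and $y$, we may assume that $c$ lies on $x=x_0\in\{0,1\}$. The prescribed data show that $g_l|_\omega-T_l\Pi_c$ is divisible by $(x-x_0)^{2s+1-l}$. In $E_\lambda$, each $x$-derivative comes with one factor $\zeta$. Lemma 5(ii) therefore gives
$$\Pi_\omega-\Pi_c=\zeta^{s+1}R+\sum_{j=0}^s\zeta^j(x-x_0)^{2s+1-j}R_j \tag{9}$$
with polynomials $R$ and $R_j$.

### Step 4. Boundary data for the patches

Let $F$ parametrize a patch with an interface at $u=0$. For $n\le s$, define
$$b_n=\partial_u^n(\Pi_\omega\circ F)|_{u=0}\quad\text{on each interface cell }\omega.$$

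*Degree.* Since $\Pi_\omega\in\mathcal P_P$ and $F$ is trilinear, each piece of $b_n$ lies in $\mathcal Q_P$.

*Smoothness.* By Lemma 5(i), $b_n$ is the right side of (7) with $g_l$ in place of $T_l\psi$. There, $g_l$ is differentiated at most $s-l$ times in each variable. Hence $b_n\in S_2^{P,r}$.

*Accuracy.* In (7) we have $i+j\le2(n-l)$. By (8),
$$\big|b_n-\partial_u^n(f\circ F)|_{u=0}\big|\le Ch^{P+1-2n}\le Ch^{P+1-s}h^{-n}.$$

*Compatibility.* Suppose that $v=0$ is also an interface of this patch, with data $b_j'$. Let $c$ be a cell of the common edge, and let $i,j\le s$. Pull back (9) by $F$ and apply $\partial_u^i\partial_v^j$ at $u=v=0$.

The first term gives zero, because $\zeta\circ F$ vanishes on $u=0$ and $i\le s$. The other terms give zero, because they vanish to order $2s+1$ on the edge. The same argument applies to the second interface, with the same polynomial $\Pi_c$. Thus, on $c$,
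$$\partial_v^jb_i=\partial_u^i\partial_v^j(\Pi_c\circ F)=\partial_u^ib_j'.$$
This is (2).

### Step 5. Assembly

On each patch, start with a spline in $S_3^{p,r}\subset S_3^{P,r}$ that approximates $f\circ F$ to within $Ch^{p+1}$. Mark the facets that are interfaces. Apply Lemma 2 with the data of Step 4 and
$$d=P,\qquad\rho=r,\qquad\sigma=s,\qquad k=p+1,\qquad\varepsilon=C(h^{p+1}+h^{P+1-s}).$$

On each interface cell $\omega$, the resulting functions on both sides have the same derivatives up to order $s$ as $\Pi_\omega$. So they form a function $\phi\in C^s(\Omega)$. Since $s<P-r$, the corrections are confined to cells with a face on an interface. Hence $\phi\in V_h^P$.

These cells have total volume $O(h)$. On them, the derivatives of $f-\phi$ up to order $m$ are $O(\varepsilon h^{-m})$. Elsewhere they are $O(h^{p+1-m})$, by Lemma 1. This proves the estimate in Theorem 2.

If no two interfaces share an edge, the compatibility condition in Step 4 is void. We then omit Step 1 and mark no sides in Step 3. The remaining requirement $\rho<d$ holds for all $l\le s$ when $P\ge r+2s+1$. ∎

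## 5. Arbitrary interfaces

We now prove Theorem 3. Planar interfaces introduce denominators into the chain rule, and we clear them with a fixed polynomial factor.

**Coordinates.** For a non-planar interface, keep the affine coordinates of Step 2. For a planar one, choose affine coordinates in which it lies in $z=0$. In both cases,
$$\Psi(x,y,\zeta)=F_0(x,y)+(0,0,\zeta)$$
defines coordinates near the interface. We define $\psi_l$ as before, using these coordinates. The Jacobian determinant $J(x,y)$ of $\Psi$ is a polynomial without zeros on $[0,1]^2$. It equals $1$ in the non-planar case.

Each Cartesian derivative is $J^{-1}$ times a polynomial vector field in $(x,y,\zeta)$. It therefore lowers the power of $J$ in a product by at most two. Consequently, if $\Theta$ is a polynomial and $J^{2s}$ divides $\Theta\circ\Psi$, then for $n\le s$,
$$\partial_u^n\big((\Theta\psi)\circ F^\pm\big)\big|_{u=0}=D^n(\Theta\psi)(F_0)[(a^\pm)^n]=\sum_{i+j+l\le n}\tilde\pi_{nlij}\,\partial_x^i\partial_y^j\psi_l, \tag{10}$$
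with polynomials $\tilde\pi_{nlij}$ independent of $\psi$.

**The factor.** For a planar interface $\Gamma$, write $F_0=A_0+vA_1+wA_2+vwA_3$ with $A_i\in\mathbb R^2$. For $X\in\mathbb R^2$, let $\theta_\Gamma(X)$ be the discriminant of the formal quadratic
$$v\mapsto\det(X-A_0-vA_1,\ A_2+vA_3).$$
If $X=F_0(v,w)$, then $v$ is a root, and the derivative at that root is $-J(v,w)$. Regard $\theta_\Gamma$ as a polynomial on $\mathbb R^3$ independent of $z$. Then $\theta_\Gamma\circ\Psi=J^2$. In particular, $\theta_\Gamma$ has no zero on $\Gamma$.

**Localization.** For $X\in\overline\Omega$, let $\Theta$ be the product of $\theta_\Gamma^s$ over the planar interfaces containing $X$. Choose a ball about $X$ on which $\Theta\neq0$ and which meets only interfaces containing $X$.

By a fixed finite partition of unity, it suffices to treat $f=\Theta\tilde f$, where $\tilde f$ has compact support in one such ball and $\|\tilde f\|_{p_0+1}\le C$. Formula (10) holds on every interface meeting that ball. Let $e$ bound the degrees of the finitely many polynomials $\tilde\pi_{nlij}$ that arise over all the balls. It depends only on $s$ and the geometry.

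**Construction.** Apply Step 1 to $\tilde f$ with degree $p_0$. Then apply Step 3 with $T_l\psi$ replaced by $\psi_l$, with $E_\lambda$ replaced by the identity, and with
$$d=p_0-l,\qquad\rho=r+s-l,\qquad\sigma=2s-l,\qquad\varepsilon=Ch^{p_0+1-l}.$$
The same checks apply: $\psi\mapsto\psi_l$ has order $l$, it maps $\mathcal P_{p_0}$ into $\mathcal Q_{p_0-l}$, and $\rho+\sigma+l\le p_0-1$. On edges and interfaces near which $\tilde f$ vanishes, choose the zero approximants.

We obtain smooth functions $\Pi_\omega=\sum_{l\le s}\zeta^lg_l|_\omega$ near the interface cells. They satisfy (9) in the coordinates $(x,y,\zeta)$. Put
$$b_n=\partial_u^n\big((\Theta\Pi_\omega)\circ F\big)|_{u=0}.$$
On interfaces that miss the ball, $b_n=0$. On the others, (10) and (3) give
$$b_n\in S_2^{p_0+e,\,r},\qquad\big|b_n-\partial_u^n(f\circ F)|_{u=0}\big|\le Ch^{p_0+1-n}.$$
Multiplying (9) by $\Theta$ proves compatibility exactly as in Step 4. Step 5, with $d=p_0+e$ and $\varepsilon=Ch^{p+1}$, completes the proof. ∎

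## 6. Locking

Let $s=1$ and $\phi\in V_h$. On a generic interface, put $g=\phi\circ F_0$ and $G=\nabla\phi\circ F_0$.

**Lemma 6.** There is a finite set $Z$, independent of $h$ and $\phi$, with the following property. Across every knot line $w=w_0\notin Z$, the functions $\partial_v^jg$ are $C^{r+1}$ in $w$, and the functions $\partial_v^jG$ are $C^r$ in $w$. Here $j\ge0$, and $v$-derivatives are taken cellwise.

*Proof.* First, $\gamma\not\equiv0$. Otherwise (1) gives
$$\alpha^+(a^-\times t_1)=\alpha^-(a^+\times t_1).$$
By coprimality, $\alpha^\pm$ would divide the nonzero vector $a^\pm\times t_1$, which has degree at most one in $v$. This contradicts genericity.

Let $Z$ be the set of $w_0$ for which $w-w_0$ divides $\gamma$. Taking the scalar product of (1) with $G$ gives, at $u=0$,
$$\gamma\,\partial_wg=\alpha^+\partial_u(\phi\circ F^-)-\alpha^-\partial_u(\phi\circ F^+)-\beta\,\partial_vg.$$
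Across $w=w_0$, the difference of the polynomial pieces of the right side is divisible by $(w-w_0)^{r+1}$. For $w_0\notin Z$, the same follows for $\partial_wg$. So the difference of the pieces of $g$ is divisible by $(w-w_0)^{r+2}$.

Finally, $G$ is a smooth matrix times $(\partial_u(\phi\circ F^+),\partial_vg,\partial_wg)$. ∎

We also use the following observation. Let $A(w)$ be a vector-valued piecewise polynomial of degree at most $d$, let $B(w)$ be smooth, and let $\chi$ be a test function. If $A\in C^{d-1}$ and $\langle A,B\rangle\in C^d$ near the support of $\chi$, then
$$\int\big\langle A,\partial_w^{d+1}(\chi B)\big\rangle\,dw=0. \tag{11}$$
Indeed, near that support the distribution $A^{(d+1)}$ is a sum of point masses, weighted by the jumps of $A^{(d)}$. The scalar product of such a jump with $B$ is the jump of $\langle A,B\rangle^{(d)}$, which is zero.

**Proof of Theorem 4(a).** Choose $\chi\in C_c^\infty((0,1)^2)$, supported away from the lines $w\in Z$, with $\int\chi\,Lf=1$.

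For fixed $v$, take $A=G$, $B=t_1$ and $d=p-1$. Then $\langle A,B\rangle=\partial_vg$. Since $r\ge p-2$, Lemmas 4 and 6 show that (11) applies. Therefore
$$1=(-1)^p\iint\big(\nabla(f-\phi)\circ F_0\big)\cdot\partial_w^p(\chi t_1)\,dv\,dw\le C\|f-\phi\|_{W^{2,1}(\Omega)},$$
by the trace theorem on one patch. ∎

**Proof of Theorem 4(b).** At a point of the edge that is not a knot, the three one-sided Hessians of $\phi$ coincide. This is the familiar Clough–Tocher phenomenon. To see it, note that their consecutive differences have the form $c_in_in_i^{\mathsf T}$, where $n_i$ is normal to the $i$-th interface. These differences sum to zero. Any two of the interfaces bound a common nondegenerate patch, so the $n_i$ are pairwise independent. Hence the three matrices $n_in_i^{\mathsf T}$ are independent, and all $c_i$ vanish.

Call the common Hessian $H(w)$, and let $g^i,G^i$ be the traces on the $i$-th interface. At $v=0$,
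$$Ht=\partial_wG^1,\qquad H\tau_i=\partial_vG^i,\qquad H[\tau_1,\tau_1]=\partial_v^2g^1.$$
By Lemma 4, on each edge cell $Ht$ has degree at most $p-2$, and $H[\tau_i,\tau_j]$ has degree at most $p$. Lemma 3 shows that $H$ has piecewise degree at most $d=p-2$.

Exclude the sets $Z$ of the three interfaces and the zeros of $\det(\tau_1,\tau_2,\tau_3)$. Off this finite set, the vectors $H\tau_i$ determine $H$. So Lemma 6 gives
$$H\in C^r=C^{d-1},\qquad H[\tau_1,\tau_1]\in C^{r+1}=C^d.$$
Choose a test function $\chi$ supported off that set with
$$\int\chi\,D^{p+1}f[\tau_1^2,t^{p-1}]\,dw=1.$$
Applying (11) with $A=H$ and $B=\tau_1\tau_1^{\mathsf T}$ yields
$$1\le C\int_{\rm edge}|D^2(f-\phi)|.$$
Now apply Lemma 1 to the $h^{-1}$ cells along the edge in one patch, and then Hölder's inequality. This gives
$$1\le Ch^{m-2-2/q}\|f-\phi\|_{W^{m,q}(\Omega)}+Ch^{p-1}.$$
The last term tends to zero. ∎

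## 7. Scope

The lower bounds apply to every conforming method based on $V_h$, with any boundary conditions. The upper bounds concern approximation without essential boundary conditions, and their constants are not claimed to be uniform in the degree or the geometry.

The exact order of $V_h$ on non-generic volumes and in the locking regimes is not determined here. For $s\ge2$, I do not claim that the threshold $r+3s+1$ is minimal.

## References

1. A. Collin, G. Sangalli, T. Takacs, *Analysis-suitable $G^1$ multi-patch parametrizations for $C^1$ isogeometric spaces*, Comput. Aided Geom. Design 47 (2016); arXiv:1509.07619.
2. F. Hasanova, S. Takacs, T. Takacs, *Robust approximation error estimates for analysis-suitable $G^1$ isogeometric multi-patch discretizations*, arXiv:2605.13270.
3. M. Kapl, V. Vitrih, *$C^s$-smooth isogeometric spline spaces over planar multi-patch parameterizations*, arXiv:2008.06247.
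4. K. Birner, B. Jüttler, A. Mantzaflaris, *Bases and dimensions of $C^1$-smooth isogeometric splines on volumetric two-patch domains*, Graphical Models 99 (2018), 46–56.
5. K. Birner, M. Kapl, *The space of $C^1$-smooth isogeometric spline functions on trilinearly parameterized volumetric two-patch domains*, Comput. Aided Geom. Design 70 (2019).
6. K. Birner, B. Jüttler, A. Mantzaflaris, *Approximation power of $C^1$-smooth isogeometric splines on volumetric two-patch domains*, Lect. Notes Comput. Sci. Eng. 133, Springer, 2021, 27–38.
7. M. Kapl, V. Vitrih, *$C^1$ isogeometric spline space for trilinearly parameterized multi-patch volumes*, Comput. Math. Appl. 117 (2022); arXiv:2101.00404.
8. P. Weinmüller, T. Takacs, *An approximate $C^1$ multi-patch space for isogeometric analysis with a comparison to Nitsche's method*, arXiv:2202.04516.
9. C. L. Chan, C. Anitescu, T. Rabczuk, *Strong multipatch $C^1$-coupling for isogeometric analysis on 2D and 3D domains*, Comput. Methods Appl. Mech. Engrg. 357 (2019).
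10. M. Kapl, A. Kosmač, V. Vitrih, *A $C^s$-smooth mixed degree and regularity isogeometric spline space over planar multi-patch domains*, arXiv:2407.17046.
11. C. de Boor, K. Höllig, *Approximation order from bivariate $C^1$-cubics: a counterexample*, Proc. Amer. Math. Soc. 87 (1983), 649–655.
12. L. L. Schumaker, *Spline Functions: Basic Theory*, 3rd ed., Cambridge University Press, 2007.
13. M.-J. Lai, L. L. Schumaker, *Spline Functions on Triangulations*, Cambridge University Press, 2007.
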